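\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{bbm}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spn}{span}
\newcommand{\udf}{{\bm{\varphi}}}
\newcommand{\isep}{\mathrel{{.}\,{.}}\nobreak}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\enbrace}[1]{\left\lbrace#1\right\rbrace}
\newcommand{\enpar}[1]{\left(#1\right)}
\newcommand{\Ot}{\mathcal{O}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Ind}{\mathbbm{1}}

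\begin{document}
\title[Unconditional spreading systems]{A short proof of the characterization of unconditional spreading systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ansorena, Berasategui and Marcos recently showed that unconditionality, bidemocracy, superdemocracy and unconditionality for constant coefficients are equivalent for spreading fundamental minimal systems of Banach spaces. We derive their theorem by applying the triangle inequality to two finite sums. The proof is self-contained, covers real and complex scalars, and gives explicit constants. It uses neither Rosenthal's $\ell_1$-theorem nor spreading models, and the weak topology plays no part in it.
\end{abstract}
\maketitle

\section{Introduction}\noindent
A minimal system is spreading if it is equivalent to each of its subsequences. Such a system may be conditional, as the summing basis of $c_0$ shows, and it may even fail to be total. One therefore asks which of the weak forms of unconditionality that arise in greedy approximation force it to be an unconditional basis. For symmetric systems, this was settled in \cite{AABCO2024} and \cite[Theorem 3.6]{AM2026}. The answer for spreading systems is due to Ansorena, Berasategui and Marcos.

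\begin{theorem}[{\cite[Theorem 1.2]{ABM2026}}]\label{thm:main}
For a spreading fundamental minimal system $\XB$ of a real or complex Banach space $\XX$, the following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{it:unc} $\XB$ is unconditional.
\item\label{it:bid} $\XB$ is bidemocratic.
\item\label{it:sup} $\XB$ is superdemocratic.
\item\label{it:ucc} $\XB$ is unconditional for constant coefficients.
\end{enumerate}
\end{theorem}

The proof in \cite{ABM2026} goes from \ref{it:ucc} to \ref{it:unc} by way of Rosenthal's $\ell_1$-theorem \cite{Rosenthal1974}. If $\XB$ is not equivalent to the canonical $\ell_1$-basis, it has a weakly Cauchy subsequence, whose differences are weakly null. The theory of spreading models makes these differences unconditional, hence bidemocratic. A characterization of weakly null bidemocratic systems then shows that $\XB$ is itself weakly null, and spreading models are used a second time. The implication from \ref{it:unc} to \ref{it:bid} is quoted from \cite{LT1977}.

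Our aim is to give a direct proof. We go round the cycle in the opposite direction, from \ref{it:ucc} to \ref{it:bid} and from \ref{it:bid} to \ref{it:unc}. Each of these steps rests on one identity between finite sums (see \eqref{eq:diagonals} and \eqref{eq:blocks}), and the other implications follow at once from the definitions. No subsequence is extracted, and the $\ell_1$-basis needs no separate treatment. The estimates also show that unconditionality can be tested on two vectors of each length.

\begin{corollary}\label{cor:test}
A spreading fundamental minimal system $(x_n)_{n=1}^\infty$ of a Banach space is unconditional if and only if
\[
\liminf_{m\to\infty}\frac{\norm{x_1+x_2+\dots+x_m}}{\norm{x_1-x_2+\dots+x_{2m-1}-x_{2m}}}<\infty.
\]
\end{corollary}

The ingredients have precedents. The use of the differences $x_{2n}-x_{2n-1}$ goes back to Brunel and Sucheston \cite{BS1975}, and the link between signed sums and $\ell_1$ spreading models to Beauzamy \cite{Beauzamy1979}. Subtracting two shifts of a vector in order to isolate one coordinate is the idea of \cite[Proposition 2.5]{AM2026}. Averaging over rearrangements is the classical way to prove that symmetric and subsymmetric bases are bidemocratic (see \cite[Section 3.a]{LT1977}, and \cite{BBDKO2026} for related estimates under translation invariance). Finally, Proposition~\ref{prop:projection} is a finite version of the known fact that a spreading sequence whose Ces\`aro means tend to zero is unconditional (see \cite{BL1984} and \cite[Proposition 14]{AKT2011}). Our contribution is to turn these ideas into two inequalities that hold for every spreading system and together give the whole theorem.

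Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:preliminary} proves two known lemmas, so that the argument depends on no outside result other than Baire's theorem. Section~\ref{sec:spreading} contains the two inequalities and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:test}.

\section{Terminology and background}\label{sec:background}\noindent
We mostly follow the notation of \cite{ABM2026}. We write $[1\isep m]$ for $\{1,\dots,m\}$ and $\Ot(\NN)$ for the set of strictly increasing maps from $\NN$ to $\NN$. A \emph{sign} is a scalar of modulus one. The letters $A$, $B$ and $E$ always denote finite subsets of $\NN$.

Throughout, $\XB=(x_n)_{n=1}^\infty$ is a \emph{fundamental minimal system} of a Banach space $\XX$. That is, $\spn(\XB)$ is dense in $\XX$, and there are functionals $x_n^*\in\XX^*$ with $x_n^*(x_k)=\delta_{n,k}$. The system is \emph{spreading} if, for each $\psi\in\Ot(\NN)$, the assignment $x_n\mapsto x_{\psi(n)}$ extends to an isomorphic embedding $T_\psi\colon\XX\to\XX$. No uniformity in $\psi$ is assumed.

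For a family of signs $\varepsilon=(\varepsilon_n)_{n\in A}$, put
\[
\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,x_n,\qquad
\Ind^*_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,x_n^*,
\]
and omit $\varepsilon$ when all the signs are $1$. The \emph{democracy functions} of $\XB$ and of its coordinate functionals are
\[
\udf(m)=\sup_{\abs{A}\le m,\ \varepsilon}\norm{\Ind_{\varepsilon,A}},\qquad
\udf^*(m)=\sup_{\abs{A}\le m,\ \varepsilon}\norm{\Ind^*_{\varepsilon,A}}.
\]
A suitable choice of signs gives
\begin{equation}\label{eq:dual}
\sum_{n\in A}\abs{x_n^*(f)}\le\udf^*(m)\norm{f},\qquad f\in\XX,\ \abs{A}\le m.
\end{equation}

Let $S_A(f)=\sum_{n\in A}x_n^*(f)\,x_n$ be the coordinate projection onto $A$. The system $\XB$ is \emph{unconditional} if $\sup_A\norm{S_A}<\infty$, which is the same as being an unconditional basis of $\XX$. It is \emph{bidemocratic} if $\sup_m\udf(m)\udf^*(m)/m<\infty$. It is \emph{superdemocratic} if there is a constant $C$ such that
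\[
\norm{\Ind_{\varepsilon,A}}\le C\norm{\Ind_{\delta,B}}
\]
whenever $\abs{A}\le\abs{B}$ and $\varepsilon$, $\delta$ are families of signs. If this is required only when $A\subset B$ and $\varepsilon$ is the restriction of $\delta$, then $\XB$ is \emph{unconditional for constant coefficients}.

We need one more term. Two vectors are \emph{copies} of each other if they can be written as
\[
\sum_{i=1}^r c_i\,x_{p_i}\quad\text{and}\quad\sum_{i=1}^r c_i\,x_{q_i},
\]
where $p_1<\dots<p_r$, $q_1<\dots<q_r$, and the scalars $c_i$ are allowed to vanish.

\section{Preliminary results}\label{sec:preliminary}\noindent
The first lemma is the usual device for removing signs.

\begin{lemma}\label{lem:signs}
If $(v_n)_{n\in A}$ are vectors in a normed space and $(\varepsilon_n)_{n\in A}$ are signs, then
\[
\norm{\sum_{n\in A}\varepsilon_n\,v_n}\le4\max_{B\subset A}\norm{\sum_{n\in B}v_n}.
\]
\end{lemma}

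\begin{proof}
Split the real and imaginary parts of each $\varepsilon_n$ into their positive and negative parts. This bounds the left-hand side by four terms of the form $\norm{\sum_{n\in A}t_n v_n}$ with $t\in[0,1]^A$. A convex function on a cube attains its maximum at a vertex.
\end{proof}

The second lemma says that spreading systems are uniformly spreading. It is proved in \cite[Proposition 2.6]{AM2026} by a gliding hump construction. We use a category argument instead.

\begin{lemma}\label{lem:uniform}
If $\XB$ is spreading, there is a constant $K$ such that $\norm{g}\le K\norm{f}$ whenever $g$ is a copy of $f$.
\end{lemma}

\begin{proof}
The set $\Ot(\NN)$ is closed in the product space $\NN^\NN$, so it is completely metrizable. It is the union over $k\in\NN$ of the sets
\[
F_k=\enbrace{\psi\in\Ot(\NN)\colon k^{-1}\norm{h}\le\norm{T_\psi h}\le k\norm{h}\text{ for all }h\in\spn(\XB)}.
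\]
These are closed because, for fixed $h\in\spn(\XB)$, the vector $T_\psi h$ depends on finitely many values of $\psi$. By Baire's theorem, there are $k$, $r\in\NN$ and $\sigma\in\Ot(\NN)$ such that $F_k$ contains every $\psi\in\Ot(\NN)$ that agrees with $\sigma$ on $[1\isep r]$.

Let $R$ be the isomorphic embedding given by $x_n\mapsto x_{n+1}$. Given $\rho\in\Ot(\NN)$, define $\psi\in F_k$ by $\psi=\sigma$ on $[1\isep r]$ and $\psi(r+n)=\sigma(r)+\rho(n)$ for $n\in\NN$. Then $R^{\sigma(r)}T_\rho=T_\psi R^r$. Hence, for $h\in\spn(\XB)$,
\[
\norm{T_\rho h}\approx\norm{R^{\sigma(r)}T_\rho h}=\norm{T_\psi R^r h}\approx\norm{R^r h}\approx\norm{h},
\]
where $\approx$ means equivalence with constants independent of $\rho$ and $h$. Since two copies of each other have the form $T_\rho h$ and $T_\tau h$ with $\rho$, $\tau\in\Ot(\NN)$ and $h\in\spn(\XB)$, the result follows.
\end{proof}

\section{Spreading systems in Banach spaces}\label{sec:spreading}\noindent
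From now on, $\XB$ is spreading and $K$ is the constant from Lemma~\ref{lem:uniform}. We set
\[
y_n=x_{2n}-x_{2n-1},\qquad s_m=x_1+\dots+x_m,\qquad d_m=y_1+\dots+y_m.
\]
The first inequality bounds the dual democracy function in terms of the alternating sums $d_m$.

\begin{proposition}\label{prop:dual}
For every $m\in\NN$ we have $\udf^*(m)\norm{d_m}\le16K^2m$.
\end{proposition}

\begin{proof}
Let $B=\{n_1<\dots<n_r\}$ with $r\le m$, and let $f=\sum_{n=1}^N a_n\,x_n$ with $B\subset[1\isep N]$. For $E\subset[1\isep N]$, the vector $\sum_{n\in E}a_n\,y_n$ is the difference of two copies of $f$. Indeed, start from $\sum_{n=1}^N a_n\,x_{2n}$, and obtain the second copy by moving $a_n$ from position $2n$ to position $2n-1$ for each $n\in E$. Thus,
\begin{equation}\label{eq:differences}
\norm{\sum_{n\in E}a_n\,y_n}\le2K\norm{f}.
\end{equation}

Now expand $\Ind_B^*(f)\,d_m$ and group its terms along the diagonals $k-i=j$. With $I_j=\{i\in[1\isep r]\colon 1\le i+j\le m\}$, we get
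\begin{equation}\label{eq:diagonals}
\Ind_B^*(f)\,d_m=\sum_{i=1}^r\sum_{k=1}^m a_{n_i}\,y_k=\sum_{j=1-m}^{m-1}\ \sum_{i\in I_j}a_{n_i}\,y_{i+j}.
\end{equation}
The $j$th inner sum on the right is a copy of $\sum_{i\in I_j}a_{n_i}\,y_{n_i}$, so its norm is at most $2K^2\norm{f}$ by \eqref{eq:differences}. There are fewer than $2m$ such sums. As $\spn(\XB)$ is dense, it follows that $\norm{\Ind_B^*}\norm{d_m}\le4K^2m$. Applying Lemma~\ref{lem:signs} in $\XX^*$ finishes the proof.
\end{proof}

The second inequality bounds the coordinate projections in terms of the dual democracy function.

\begin{proposition}\label{prop:projection}
For every $m\in\NN$, every $f=\sum_{n=1}^m a_n\,x_n$ and every $A$,
\[
\norm{S_A(f)}\le K^2\enpar{1+\frac{\norm{s_m}\udf^*(m)}{m}}\norm{f}.
\]
\end{proposition}

\begin{proof}
We may assume that $A\subset[1\isep m]$. Put $E=[1\isep m]\setminus A$ and
\[
g=\sum_{n\in A}a_n\,x_{nm},\qquad f_j=g+\sum_{n\in E}a_n\,x_{nm+j},\quad 0\le j<m.
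\]
Then $g$ is a copy of $S_A(f)$. Each $f_j$ is a copy of $f$, because it carries $a_n$ at a position between $nm$ and $nm+m-1$. Adding over $j$ gives
\begin{equation}\label{eq:blocks}
m\,g=\sum_{j=0}^{m-1}f_j-\sum_{n\in E}a_n\sum_{j=0}^{m-1}x_{nm+j}.
\end{equation}
Each sum $\sum_{j=0}^{m-1}x_{nm+j}$ is a copy of $s_m$. Therefore, by \eqref{eq:dual},
\[
m\norm{g}\le mK\norm{f}+K\norm{s_m}\udf^*(m)\norm{f}.
\]
Since $\norm{S_A(f)}\le K\norm{g}$, the estimate follows.
\end{proof}

These two propositions give the theorem.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Suppose that \ref{it:ucc} holds with constant $C$. If $\abs{B}=r\le m$, then $\Ind_B$ is a copy of $x_2+x_4+\dots+x_{2r}$. This vector is a coordinate projection of $d_m$, whose nonzero coefficients are $\pm1$. Hence,
\begin{equation}\label{eq:indicator}
\norm{\Ind_B}\le KC\norm{d_m},\qquad\abs{B}\le m.
\end{equation}
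Lemma~\ref{lem:signs} gives $\udf(m)\le4KC\norm{d_m}$, and Proposition~\ref{prop:dual} then gives $\udf(m)\udf^*(m)\le64K^3Cm$. So \ref{it:bid} holds.

Suppose that \ref{it:bid} holds, say $\udf(m)\udf^*(m)\le Dm$ for all $m$. Since $\norm{s_m}\le\udf(m)$, Proposition~\ref{prop:projection} and the density of $\spn(\XB)$ yield $\norm{S_A}\le K^2(1+D)$ for all $A$. So \ref{it:unc} holds. Moreover, if $\abs{A}\le\abs{B}=m$, then $m\le\udf^*(m)\norm{\Ind_{\delta,B}}$ by \eqref{eq:dual}, whence
\[
\norm{\Ind_{\varepsilon,A}}\le\udf(m)\le D\norm{\Ind_{\delta,B}}.
\]
So \ref{it:sup} holds as well.

Finally, each of \ref{it:unc} and \ref{it:sup} implies \ref{it:ucc} by definition.
\end{proof}

\begin{proof}[Completion of the proof of Corollary~\ref{cor:test}]
Put $L=\liminf_m\norm{s_m}/\norm{d_m}$. If $\XB$ is unconditional, then $L<\infty$ by \eqref{eq:indicator}. Conversely, let $f\in\spn(\XB)$. For all large $m$, Propositions~\ref{prop:dual} and~\ref{prop:projection} combine to give
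\[
\norm{S_A(f)}\le K^2\enpar{1+16K^2\,\frac{\norm{s_m}}{\norm{d_m}}}\norm{f}.
\]
Therefore, $\sup_A\norm{S_A}\le K^2(1+16K^2L)$.
\end{proof}

\begin{remark}
The factor $m$ in the two propositions comes from applying the triangle inequality to about $m$ summands, so local convexity is essential to the argument. It is also essential to the theorem: \cite[Theorem 1.4]{ABM2026} provides a quasi-Banach space with a symmetric, hence spreading, Markushevich basis that is bidemocratic and conditional.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AABCO2024}
F. Albiac, J. L. Ansorena, \'O. Blasco, H. V. Chu and T. Oikhberg,
\emph{Counterexamples in isometric theory of symmetric and greedy bases},
J. Approx. Theory \textbf{297} (2024), 105970.

\bibitem{ABM2026}
J. L. Ansorena, M. Berasategui and A. Marcos,
\emph{The role of symmetry in the performance of the Thresholding Greedy Algorithm},
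arXiv:2610.41568 (2026).

\bibitem{AM2026}
J. L. Ansorena and A. Marcos,
\emph{Remarks about symmetry-type conditions of conditional bases of Banach spaces},
arXiv:2601.15784 (2026).

\bibitem{AKT2011}
S. A. Argyros, V. Kanellopoulos and K. Tyros,
\emph{Finite order spreading models},
arXiv:1105.2732 (2011).

\bibitem{Beauzamy1979}
B. Beauzamy,
\emph{Banach--Saks properties and spreading models},
Math. Scand. \textbf{44} (1979), 357--384.

\bibitem{BL1984}
B. Beauzamy and J.-T. Laprest\'e,
\emph{Mod\`eles \'etal\'es des espaces de Banach},
Travaux en Cours, Hermann, Paris, 1984.

\bibitem{BBDKO2026}
M. Berasategui, P. M. Bern\'a, S. J. Dilworth, D. Kutzarova and T. Oikhberg,
\emph{Characterizations of the unit vector basis of $c_0$ or $\ell_p$ among minimal systems},
arXiv:2610.35726 (2026).

\bibitem{BS1975}
A. Brunel and L. Sucheston,
\emph{On $J$-convexity and some ergodic super-properties of Banach spaces},
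Trans. Amer. Math. Soc. \textbf{204} (1975), 79--90.

\bibitem{LT1977}
J. Lindenstrauss and L. Tzafriri,
\emph{Classical Banach spaces I. Sequence spaces},
Springer, Berlin, 1977.

\bibitem{Rosenthal1974}
H. P. Rosenthal,
\emph{A characterization of Banach spaces containing $\ell^1$},
Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\end{thebibliography}
\end{document}
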